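# Two ideal octahedra and the concavity of the volume of a hyperideal tetrahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume of a hyperideal tetrahedron is a strictly concave function of its dihedral angles. All the results of Luo's paper on the combinatorial curvature flow rest on this theorem. The known proof is a continuity argument over the whole space of tetrahedra, anchored by a $6\times6$ Jacobian computation. We give a short direct proof, in which a dissection expresses minus the Hessian as a sum of squares. The proof uses no hyperbolic trigonometry and no edge lengths.

## 1. Introduction

A *hyperideal tetrahedron* is a compact convex polyhedron $T\subset\mathbb H^3$ that is combinatorially a truncated tetrahedron and whose four hexagonal faces are right-angled. Call its triangular faces $\Delta_1,\dots,\Delta_4$. The edge joining $\Delta_i$ to $\Delta_j$ has dihedral angle $a_{ij}$ and length $x_{ij}$. The vector $a=(a_{ij})$ determines $T$ and ranges over an open set $\mathcal A\subset\mathbb R^6$ (see §2). Write $V(a)=\operatorname{vol}T$.

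**Theorem 1** (Schlenker [S1, Lemma 3.17]; Luo [L, Theorem 1]). *The Hessian of $V$ is negative definite at every point of $\mathcal A$. Hence $V$ is strictly concave.*

By Bao and Bonahon [BB], $\mathcal A$ is the convex polytope given by $a_{ij}>0$ and $\sum_{j\ne i}a_{ij}<\pi$. This identifies the domain on which concavity is asserted. Our proof of negative definiteness does not use it.

### Previous proofs

The simplest proof I know is the one given by Schlenker [S1, S2] and by Luo [L, §2.1]. It has four ingredients.

1. The Schläfli formula identifies the Hessian with $-\frac12\,\partial x/\partial a$.
2. The edge lengths determine $T$ infinitesimally, so this matrix is nonsingular. Luo obtains this from the cosine laws for hyperbolic triangles and right-angled hexagons.
3. The space $\mathcal A$ is connected, by the Bao–Bonahon classification, so the signature is constant.
4. The $6\times6$ matrix is checked to be definite at a regular tetrahedron. Luo leaves this computation to the reader, and Schlenker does it with a short Maple program.

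Guo [G] computed the Jacobian explicitly at a general tetrahedron.

Direct proofs are known in limiting cases with ideal vertices. Rivin [R] treated ideal tetrahedra and ideal polyhedra. For a tetrahedron with one ideal and three hyperideal vertices, Springborn [Sp, §5] rearranged an explicit formula for $2V$ into the volumes of five ideal tetrahedra. He suggested that the work of Doyle and Leibon might explain that rearrangement.

### What is new

We replace all four ingredients by one dissection. We attach to $T$ eight Euclidean triangles, with angles $(\alpha_m,\beta_m,\gamma_m)$. When $a$ moves along a line at constant velocity, we show that

$$
\ddot V=-\frac12\sum_{m=1}^{8}
\frac{\dot\gamma_m^{\,2}+(\dot\alpha_m\cot\alpha_m-\dot\beta_m\cot\beta_m)^2}{\cot\alpha_m+\cot\beta_m}.
\tag{1}
$$

All the denominators are positive, so the sign of the Hessian is visible at each tetrahedron separately. No rigidity statement, classification, continuity argument or special example is needed. The only quadratic form to be examined has two variables.

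The ideas come from two sources. The pair of octahedra in Steps 1 and 2 below is due to Doyle and Leibon [DL]; see also Mohanty [Mo]. They used it for volume formulas and scissors congruences. Step 3 is Rivin's argument [R], applied to an octahedron. The contribution of this note is the observation that these ideas together give (1), and hence Theorem 1. I have not found this in the literature. Everything needed from these sources is proved below.

The only volume formula used is the classical one for an ideal tetrahedron [M1]. Put one vertex at $\infty$ in the upper half-space model. The other three span a Euclidean triangle whose angles $\alpha,\beta,\gamma$ are the dihedral angles at the vertical edges. Opposite edges have equal dihedral angles, and the volume is

$$
\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma),
\qquad \Lambda(\theta)=-\int_0^\theta\log(2\sin u)\,du .
$$

Section 3 proves Theorem 1. Section 4 deduces the remaining theorems of [L].

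## 2. The standard picture

Use the Klein model, with the origin inside $T$. The geodesics perpendicular to the plane of $\Delta_i$ lie on the lines through its pole $v_i$, a point outside the closed ball. Since the hexagons are right-angled, the edge $ij$ is perpendicular to both $\Delta_i$ and $\Delta_j$. So $T$ is obtained from the Euclidean tetrahedron $P=v_1v_2v_3v_4$ by cutting off the corner at each $v_i$ along $\Delta_i$. Each edge of $P$ crosses the sphere at infinity twice.

The outer unit normals of the four hexagons form a basis of Minkowski space $\mathbb R^{3,1}$. Its Gram matrix has diagonal entries $1$ and off-diagonal entries $-\cos a_{ij}$. A basis is determined up to isometry by its Gram matrix, and the map from bases to Gram matrices is a submersion. Also, a small perturbation of $P$, truncated by the polar planes of its vertices, is again a hyperideal tetrahedron. Thus $a$ determines $T$, the set $\mathcal A$ is open, and locally $T$ can be chosen to depend smoothly on $a$.

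Throughout, $\{i,j,k,l\}=\{1,2,3,4\}$.

## 3. Proof of Theorem 1

Call the two ideal points on the edge $v_iv_j$, in either order, $p_{ij}=p_{ji}$ and $p'_{ij}=p'_{ji}$. Cut off the corner of $P$ at each $v_i$ along the ideal triangle $F_i=p_{ij}p_{ik}p_{il}$. What remains is a convex ideal octahedron $O$. Its faces are the four $F_i$ and one triangle in each face of $P$. In the same way, the points $p'_{ij}$ give triangles $F'_i$ and an octahedron $O'$.

### Step 1. The volume of $T$ is the average of the volumes of $O$ and $O'$.

Both $T$ and $O$ are $P$ minus four non-overlapping corners. Hence

$$
\operatorname{vol}O=\operatorname{vol}T+\sum_i w_i,
$$

where $w_i$ is the signed volume between $\Delta_i$ and $F_i$ in the cone of $P$ at $v_i$. It is counted positively on the side of $\Delta_i$ facing $v_i$ and negatively on the other side. Likewise $\operatorname{vol}O'=\operatorname{vol}T+\sum_i w'_i$.

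The hyperbolic reflection in the plane of $\Delta_i$ reverses every geodesic perpendicular to that plane. It therefore preserves the part of the cone inside $\mathbb H^3$, exchanges the two sides of $\Delta_i$, and exchanges $F_i$ with $F'_i$. So $w'_i=-w_i$. These volumes are finite, because the regions lie in the convex hull of the six ideal vertices of $F_i$ and $F'_i$. Adding gives

$$
2\operatorname{vol}T=\operatorname{vol}O+\operatorname{vol}O'. \tag{2}
$$

### Step 2. The dihedral angles of $O$ and $O'$ are affine functions of $a$.

The twelve edges of $O$ are the sides of the four triangles $F_i$. Let $\theta^i_{jk}$ be the dihedral angle of $O$ at the edge $p_{ij}p_{ik}$.

Consider the ideal tetrahedron $p_{ij}\,p'_{ij}\,p_{ik}\,p_{il}$. Of its three faces at $p_{ij}$, one is $F_i$ and the other two lie in faces of $P$. If $p_{ij}$ lies between $v_i$ and $p'_{ij}$, its dihedral angles at $p_{ij}$ are $a_{ij},\ \theta^i_{jk},\ \theta^i_{jl}$. Otherwise they are $a_{ij},\ \pi-\theta^i_{jk},\ \pi-\theta^i_{jl}$. These angles sum to $\pi$, so

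$$
\theta^i_{jk}+\theta^i_{jl}=\pi\mp a_{ij}, \tag{3}
$$

with a sign that stays fixed as $T$ moves. For each $i$, these equations give the three pairwise sums of the three angles $\theta^i$. Solving them expresses each angle as an affine function of $a$. The same argument applies to $O'$.

### Step 3. Differentiate twice.

Let $a$ move with constant velocity $\dot a\neq0$. Cut $O$ into four ideal tetrahedra around the diagonal $p_{12}p_{34}$, and put $p_{12}$ at $\infty$ in the upper half-space model. The tetrahedra project to four Euclidean triangles, which share the vertex $p_{34}$ and tile the quadrilateral $p_{13}p_{14}p_{24}p_{23}$.

Over each of the eight sides $s$ in this figure lies an edge of $O$. Opposite edges of an ideal tetrahedron have equal angles. So the dihedral angle $\theta_s$ of $O$ at this edge is the sum of the one or two triangle angles opposite $s$.

Let $\varphi$ run over the twelve angles of the four triangles. Then $\operatorname{vol}O=\sum_\varphi\Lambda(\varphi)$, and

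$$
\frac{d^2}{dt^2}\operatorname{vol}O
=-\sum_\varphi\dot\varphi^{\,2}\cot\varphi-\sum_\varphi\ddot\varphi\,\log(2\sin\varphi).
$$

The second sum vanishes. Indeed, by the Euclidean law of sines, $2\sin\varphi=|s|/R$, where $s$ is the side opposite $\varphi$ and $R$ is the circumradius of the triangle. The terms $\log R$ drop out, since the three $\ddot\varphi$ in a triangle sum to zero. Collecting the remaining terms by sides leaves $\sum_s\ddot\theta_s\log|s|$, and $\ddot\theta_s=0$ by Step 2.

To the first sum, a triangle with angles $\alpha,\beta,\gamma$ contributes

$$
\dot\alpha^2\cot\alpha+\dot\beta^2\cot\beta+\dot\gamma^2\cot\gamma
=\frac{\dot\gamma^2+(\dot\alpha\cot\alpha-\dot\beta\cot\beta)^2}{\cot\alpha+\cot\beta}. \tag{4}
$$

To check this identity, substitute $\dot\gamma=-\dot\alpha-\dot\beta$ and $\cot\gamma=(1-\cot\alpha\cot\beta)/(\cot\alpha+\cot\beta)$. The denominator equals $\sin\gamma/(\sin\alpha\sin\beta)>0$. So (4) is nonnegative, and it vanishes only if $\dot\alpha=\dot\beta=\dot\gamma=0$.

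Doing the same for $O'$ and using (2) gives formula (1), so $\ddot V\le0$. If $\ddot V=0$, then every $\dot\varphi$ is zero. Every dihedral angle of $O$ is a sum of angles $\varphi$, so (3) would then give $\dot a=0$. Hence $\ddot V<0$. $\qquad\blacksquare$

## 4. The curvature flow

For completeness we deduce Theorems 2–4 of [L]. The deductions are essentially Luo's.

Edge lengths now enter, through the classical Schläfli formula [M2]. For a smooth family of compact hyperbolic polyhedra of fixed combinatorial type, with edge lengths $\ell_e$ and dihedral angles $\theta_e$, it states that $d\operatorname{vol}=-\frac12\sum_e\ell_e\,d\theta_e$. The dihedral angles of $T$ along the sides of the $\Delta_i$ are always $\pi/2$. So $x=-2\nabla V$, and by Theorem 1 the matrix

$$
J=\partial x/\partial a=-2\operatorname{Hess}V
$$

is symmetric and positive definite.

The lengths also determine $T$, since the outer unit normals of the $\Delta_i$ form a basis whose Gram matrix has entries $1$ and $-\cosh x_{ij}$. Thus $a\mapsto x$ is a diffeomorphism onto an open set $\mathcal L\subset\mathbb R^6$. Its inverse $a(x)$ has the symmetric positive definite Jacobian $J^{-1}$.

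Let $M$ be a compact 3-manifold whose boundary components have negative Euler characteristic. Fix an ideal triangulation of $M$ with edge set $E$. For each tetrahedron $\sigma$, let $R_\sigma:\mathbb R^E\to\mathbb R^6$ read off the coordinates at its six edges, with repetitions if edges are identified. The hyperbolic cone metrics associated to the triangulation form the open set

$$
L=\{x\in\mathbb R^E: R_\sigma x\in\mathcal L\text{ for all }\sigma\}.
$$

The curvature $K_e(x)$ is $2\pi$ minus the sum of the dihedral angles around $e$. In vector form,

$$
K(x)=(2\pi,\dots,2\pi)-\sum_\sigma R_\sigma^{\mathsf T}\,a(R_\sigma x).
$$

Luo's flow is $\dot x=K(x)$.

**Theorem 2** (Luo [L, Theorems 2–4]).

1. *Along the flow, $\dot K=AK$, where $A=A(x)$ is symmetric and negative definite. The total curvature $\sum_eK_e^2$ is strictly decreasing unless $K=0$.*
2. *The equilibria are exactly the points of $L$ that define complete hyperbolic metrics with totally geodesic boundary. Each equilibrium is a local attractor.*
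3. *The map $K:L\to\mathbb R^E$ is a local diffeomorphism. In particular, a cone metric is locally determined by its cone angles.*

*Proof.* The derivative of $K$ is the symmetric matrix

$$
A=-\sum_\sigma R_\sigma^{\mathsf T}J_\sigma^{-1}R_\sigma .
$$

If $u\ne0$, then $R_\sigma u\ne0$ for some $\sigma$, because every edge lies in a tetrahedron. Hence $u^{\mathsf T}Au<0$.

The chain rule gives $\dot K=AK$ and $\frac d{dt}|K|^2=2K^{\mathsf T}AK$, which proves part 1. The inverse function theorem gives part 3.

For part 2, recall that a right-angled hexagon is determined by three alternate sides. So for $x\in L$ the tetrahedra glue by isometries. Away from the edges, the resulting metric is hyperbolic, and its boundary is totally geodesic because the triangles are perpendicular to the hexagons. The cone angle along $e$ is $2\pi-K_e$. Thus the metric is nonsingular exactly when $K=0$, and it is complete because $M$ is compact. At such a point the linearization of the flow is $A$, whose eigenvalues are all negative. The equilibrium is therefore asymptotically stable. $\qquad\blacksquare$
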